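\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\No}{\mathbb{N}_0}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OCK}{\mathcal{O}_{(P,Q,\psi)}(J)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Simple Cuntz-Pimsner rings of product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The simple relative Cuntz-Pimsner rings of product systems over an arbitrary submonoid of an FC-hypercentral group are characterized. Neither condition (FS), nor units, nor faithful left actions are required, and the group may have torsion. The simplicity theorem of Carlsen, Ortega and Pardo is the case of one generator and condition (FS). The proof extends Jespers' theorem on simple graded rings to non-unital rings and to FC-hypercentral groups, which form the largest quotient-closed class for which this is possible. Among Artin monoids, the criterion is shown to be sufficient for simplicity exactly in the right-angled case.
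\end{abstract}

\maketitle

\section{Introduction}

Carlsen and Ortega \cite{CO} associate a relative Cuntz-Pimsner ring $\OCK$ with two bimodules $P,Q$ over a ring $R$, a pairing $\psi:P\otimes_RQ\to R$ and a suitable ideal $J$. Under a finite rank approximation property called (FS), Carlsen, Ortega and Pardo proved that $\OCK$ is simple if and only if $J$ is super maximal and satisfies condition (L) \cite[Theorem 5.3]{COP}. Here we drop (FS) and replace the tensor powers of $P$ and $Q$ by a product system over a submonoid $M$ of a group $G$. When $G$ is FC-hypercentral, we prove that a relative Cuntz-Pimsner ring is simple if and only if it is super maximal and satisfies a condition (L$'$) on invariant cycles (Theorem \ref{thm:simple}). If $G$ is also torsion-free, then (L$'$) can be replaced by the direct generalization of condition (L). This covers $\No^k$, all cancellative commutative monoids, and all submonoids of virtually nilpotent groups. We also determine which quotients of a super maximal ring are simple (Theorem \ref{thm:quot}).

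Besides \cite{COP}, the closest earlier results concern graded rings. Jespers \cite{Je} showed that a unital ring graded by a hypercentral group is simple if and only if it is graded simple and its center is a field. Nystedt and \"Oinert \cite{NO} replaced the unit by a non-zero idempotent in the principal component, using the center of the corresponding corner. We prove the criterion for FC-hypercentral groups, for rings which need not have idempotents, and for all semiprime quotients (Theorem \ref{thm:graded}). The main difficulty comes from finite non-central normal subgroups, over which one cannot average in positive characteristic.

The hypothesis on the group is optimal in two senses. If $G=MM^{-1}$, then the description of the simple quotients holds exactly when $G$ is FC-hypercentral, and no larger quotient-closed class of groups admits the simplicity criterion (Theorem \ref{thm:ore}). The results do extend to some monoids without the Ore property, and we decide which Artin monoids are among them (Corollary \ref{cor:artin}). We do not obtain a description of all individual monoids for which the simplicity criterion holds.

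Product systems of $C^*$-correspondences are due to Fowler \cite{Fo}, and the covariance relations used below are modelled on those of Sehnem \cite{Se}. For simplicity results in that setting see \cite{KS,MS}, and for the role of FC-hypercentral groups see \cite{BO,GU}. The answer for rings is of a different kind. For instance, a minimal unital $C^*$-crossed product by such a group is simple as soon as it is prime \cite{GU}, whereas the algebraic statement fails for $\mathbb{Q}[t,t^{-1}]$.

\subsection*{Contents}

Section \ref{sec:prel} introduces the rings and characterizes their graded simplicity. Section \ref{sec:graded} deals with general graded rings; its central step is Proposition \ref{prop:step}. Conditions (L) and (L$'$) are defined in Section \ref{sec:L}, and the simplicity theorem is proved in Section \ref{sec:simple}. Section \ref{sec:range} examines its range of validity, and Section \ref{sec:proj} works out the case of projective bimodules.

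\subsection*{Notation and conventions}

Rings are associative and need not be unital, and ideals are two-sided. A simple or graded simple ring $D$ is required to satisfy $D^2\ne0$. The \emph{centroid} $C(D)$ is the ring of $D$-bimodule endomorphisms of $D$; for unital $D$ it is the center. Throughout, $R$ is a non-zero ring and $M$ is a submonoid of a group $G$.

A group is \emph{FC-hypercentral} if each of its non-trivial quotients has a finite conjugacy class other than $\{1\}$. Finitely generated subgroups of such a group are virtually nilpotent \cite{Mc}, and so have polynomial growth.

\section{Preliminaries}\label{sec:prel}

We define relative Cuntz-Pimsner rings over $M$ and determine when they are graded simple (Proposition \ref{prop:supermax}).

\begin{definition}
A \emph{product system} over $M$ consists of rings $V=\bigoplus_{m\in M}Q_m$ and $V'=\bigoplus_{m\in M}P_m$ with $Q_1=P_1=R$, and $R$-bimodule homomorphisms $\psi_m:P_m\otimes_RQ_m\to R$, such that:
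\begin{enumerate}
\item $Q_mQ_n\subseteq Q_{mn}$ and $P_nP_m\subseteq P_{mn}$, with equality if $m,n\ne1$.
\item $\psi_1$ is the multiplication of $R$, and
$\psi_{mn}(p'p\otimes qq')=\psi_n(p'\otimes\psi_m(p\otimes q)q')$
for $p\in P_m$, $q\in Q_m$, $p'\in P_n$ and $q'\in Q_n$.
\item For $m\ne1$ the pairing $\psi_m$ is non-degenerate in both variables.
\end{enumerate}
\end{definition}

A \emph{letter} is an element of some $Q_m$, given the degree $m$, or of some $P_m$, given the degree $m^{-1}$. For a word $w=x_k\cdots x_1$ in these letters put
\[
F(w)=\{1\}\cup\{\deg(x_j\cdots x_1)^{-1}\mid 1\le j\le k\},\qquad
\dom(w)=\bigcap_{f\in F(w)}fM .
\]

\begin{definition}
A \emph{relative Cuntz-Pimsner ring} of the system is a $G$-graded ring $A$ generated by copies of the rings $V$ and $V'$ which agree on $R$, such that $Q_m\subseteq A_m$, $P_m\subseteq A_{m^{-1}}$, $pq=\psi_m(p\otimes q)$ for $p\in P_m$ and $q\in Q_m$, and such that the following weak form of Nica covariance holds:
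\begin{enumerate}
\item[(N)] If $w$ is a word, $1\notin\dom(w)$, and $wQ_m=0$ for all $m\in\dom(w)$, then $w=0$ in $A$.
\end{enumerate}
\end{definition}

If $w$ has degree $g$ and $m\in\dom(w)$, then $wQ_m\subseteq Q_{gm}$. Indeed, the product is computed inside the system, one letter at a time, by the multiplication of $V$ and the rule
\begin{equation}\label{eq:ann}
p(qq')=\psi_n(p\otimes q)q'\qquad(p\in P_n,\ q\in Q_n,\ q'\in Q_l).
\end{equation}
A graded ideal $K$ with $K\cap R=0$ meets $V$ and $V'$ trivially, by non-degeneracy. It follows that $A/K$ is again a relative Cuntz-Pimsner ring of the system.

\begin{example}\label{ex}
(a) Let $M=\No$ and $G=\Z$. Every $R$-system $(P,Q,\psi)$ in the sense of \cite{CO} gives a product system: divide the tensor powers of $P$ and $Q$ by the kernels of the induced pairings. Condition (FS) says that each finite subset of $Q$ is fixed pointwise by a map $q\mapsto\sum_iq_i\psi(p_i\otimes q)$, and symmetrically for $P$. It passes to tensor powers \cite[Lemma 3.8]{CO} and makes these kernels zero.

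Under (FS), every ring $\OCK$ with $J$ faithful and $\psi$-compatible is a relative Cuntz-Pimsner ring in the present sense. It is $\Z$-graded and contains $R$, so only (N) needs an argument. If $\dom(w)=n+\No$ with $n>0$, then $w$ has a right segment of degree $-n$, all of whose left segments have degree at most $0$. This segment multiplies out to an element of $P_n$. By (FS), $w=\sum_iwq_ip_i$ for some $q_i\in Q_n$ and $p_i\in P_n$, and (N) follows.

(b) Suppose that $V$ has zero left annihilator. Let $V$ act on itself by left multiplication. Let $p\in P_n$ act on $Q_m$ by \eqref{eq:ann} if $m\in nM$ (by $\psi_n$ if $m=n$), and as zero otherwise. This is well defined by axioms (2) and (3). A word $w$ kills $Q_m$ for $m\notin\dom(w)$, so these operators generate a relative Cuntz-Pimsner ring, the \emph{Fock ring}.

(c) Suppose that $G=MM^{-1}$, so that every finite intersection of sets $fM$ is non-empty. Let $A\neq0$ be a $G$-graded ring which has local units in $A_1$ and satisfies $A_gA_h=A_{gh}$. Each $A_g$ has zero left and right annihilator in $A$. Hence $A$ is a relative Cuntz-Pimsner ring of the system $Q_m=A_m$, $P_m=A_{m^{-1}}$.
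\end{example}

Except in Section \ref{sec:graded}, $A$ will from now on be a relative Cuntz-Pimsner ring of a product system over $M$.

For a finite set $F\subseteq G$, let $V_F$ be the span of the elements $y\in Q_m$, $m\in M$, such that $yQ_l=0$ whenever $l\in M$ and there is an $f\in F$ with $m\notin fM$ and $ml\in fM$. The group $V_F$ decreases as $F$ grows. It is the counterpart of the module $\mathcal{E}_F$ of \cite[Section 3]{Se}, and Lemma \ref{lem:nil} below adapts the proof given there that the coefficient algebra embeds.

\begin{lemma}\label{lem:act}
Let $w$ be a possibly empty word of degree $g$, let $F\supseteq F(w)$ be finite, and let $y\in Q_m$. Assume that $wyQ_l=0$ whenever there is an $f\in F$ with $m\notin fM$ and $ml\in fM$. Then $wy\in V_{gF}$, and $wy=0$ if $m\notin\dom(w)$. In particular $wV_F\subseteq V_{gF}$, and the action of $w$ on $V_F$ depends only on the product system.
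\end{lemma}

\begin{proof}
If $m\in\dom(w)$, then $wy\in Q_{gm}$, and the assumption says that $wy\in V_{gF}$. Otherwise $\dom(wy)=M\cap m^{-1}\dom(w)$ does not contain $1$, and $wyQ_l=0$ for each $l$ in this set. Then $wy=0$ by (N).
\end{proof}

It follows that
\[
\J=\{a\in A\mid aV_F=0\text{ for some finite }F\subseteq G\}
\]
is a graded ideal, and that $A/\J$ depends only on the product system.

\begin{lemma}\label{lem:nil}
Let $F\subseteq G$ have $k$ elements, and let $w=w_{k+1}\cdots w_1$ be a concatenation of words with $F(w)\subseteq F$. Put $d_0=1$ and $d_j=\deg(w_j\cdots w_1)$. If $w_{j+1}V_{d_jF}=0$ for $0\le j\le k$, then $wV=0$.
\end{lemma}

\begin{proof}
Let $v_j=w_j\cdots w_1$, and let $\nu(m)$ be the number of $f\in F$ with $m\notin fM$. We show by induction that $v_jQ_m=0$ when $\nu(m)<j$. For $j=0$ there is nothing to prove. Assume the claim for $j$, and let $y\in Q_m$ with $\nu(m)\le j$. If $m\notin fM$ and $ml\in fM$ for some $f\in F$, then $\nu(ml)<j$, so $v_jyQ_l=0$. Lemma \ref{lem:act} gives $v_jy\in V_{d_jF}$, and hence $v_{j+1}y=0$. The case $j=k+1$ is the assertion.
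\end{proof}

In particular, if $1\in F$, then $\{r\in R\mid rV_F=0\}$ is an ideal of $R$ whose $(|F|+2)$-th power is zero. So $R\cap\J$ is a union of nilpotent ideals of $R$.

\begin{definition}
The ring $A$ is \emph{strongly covariant} if $\J=0$. The product system is \emph{minimal} if, for every letter $a$ and every non-zero $x\in R$, there are words $w_1,\dots,w_k$, each containing the letter $x$, such that $a$ and $\sum_iw_i$ act in the same way on $V_F$ for all sufficiently large $F$. We call $A$ \emph{super maximal} if it is strongly covariant and the system is minimal.
\end{definition}

By Lemma \ref{lem:act}, a strongly covariant ring has the following density property:
\begin{enumerate}
\item[(D)] Given $z,a_1,\dots,a_k\in A$ with $z\ne0$, there is a homogeneous $y\in V$ such that $0\ne zy\in V$ and $a_iy\in V$ for all $i$.
\end{enumerate}

\begin{prop}\label{prop:supermax}
If $A$ is super maximal, then it is graded simple. The converse holds if $G$ is FC-hypercentral, and also if $R$ is not a sum of nilpotent ideals.
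\end{prop}

\begin{proof}
Let $A$ be super maximal. By (D), $A^2\ne0$ and every non-zero graded ideal meets some $Q_m$ non-trivially. By non-degeneracy it contains a non-zero $x\in R$. Since the system is minimal and $\J=0$, it then contains every letter.

Let $A$ be graded simple. Its left and right annihilators are proper graded ideals, hence zero. So $AxA=A$ for every non-zero $x\in R$, and the system is minimal. It remains to exclude the possibility that $\J=A$. In that case $R$ would be a union of nilpotent ideals, so we may assume that $G$ is FC-hypercentral.

Suppose that $\J=A$. Choose $0\ne r\in R$ and a finite set $F_0\ni1$ with $rV_{F_0}=0$. Since $A=ArArA$, we can write $r$ as a sum of words of degree $1$, each with two marked occurrences of the letter $r$. Let $X$ be the union of the sets $F(w)$ for these words. Substitute this expression repeatedly for the marked letters. For every $n\ge1$ we obtain $r$ as a sum of words $w$ with $2^n$ marked letters and $F(w)\subseteq X^n$.

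Put $F=X^nF_0$. By polynomial growth we can choose $n$ so that $k=|F|<2^n$. Each of the words $w$ then has a right segment $w_{k+1}\cdots w_1$ in which every $w_{j+1}$ has the form $rv$. In the notation of Lemma \ref{lem:nil} we have $F(v)\subseteq d_jF$, and also $F_0\subseteq d_{j+1}F$ because $d_{j+1}^{-1}\in X^n$. Therefore
\[
w_{j+1}V_{d_jF}\subseteq rV_{d_{j+1}F}\subseteq rV_{F_0}=0 .
\]
Lemma \ref{lem:nil} gives $wV=0$ for each $w$, and so $rV=0$. But then $r\in V_{F'}$ for every finite $F'$. Hence $Ar=\J r=0$, a contradiction.
\end{proof}

\section{Simple graded rings}\label{sec:graded}

This section is independent of the previous one. Its main result is Theorem \ref{thm:graded}.

Let $D\ne0$ be a ring with $D^2=D$ and with zero left and right annihilator. It is an ideal in its multiplier ring $\mathcal{M}(D)$, the ring of double centralizers, and $C(D)$ is the set of multipliers which commute with $D$. Every $c\in C(D)$ commutes with every right module endomorphism $f$ of $D$, because $f(c(ab))=f(a)c(b)=c(f(ab))$. The same holds for left module endomorphisms. Thus $C(D)$ is commutative, and by Schur's lemma it is a field when $D$ is simple.

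A \emph{$G$-decomposition} of $D$ is a family of additive subgroups with $D=\sum_{g\in G}D_g$ and $D_gD_h\subseteq D_{gh}$. The sum need not be direct. We call the decomposition \emph{simple} if
\[
D_g=\sum_{sht=g}D_s\,d\,D_t\qquad\text{for all }g,h\in G\text{ and }0\ne d\in D_h .
\]
A normal subgroup $N$ gives the $G/N$-decomposition $D_{gN}=\sum_{n\in N}D_{gn}$.

\begin{lemma}\label{lem:trace}
Let $\Gamma$ be a finite group.
\begin{enumerate}
\item If $\Gamma$ acts on a finite product $L$ of fields, transitively on the factors, then $L^\Gamma$ is a field over which $L$ is finite dimensional. The trace $L\to L^\Gamma$ is invariant and non-degenerate.
\item If $\Gamma$ acts by $k$-algebra automorphisms on a non-zero finite dimensional unital algebra $S$ over a field $k$, then $S$ has a non-zero invariant linear functional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\Gamma_1$ is the stabilizer of a factor $L_1$, then the projection maps $L^\Gamma$ isomorphically onto $L_1^{\Gamma_1}$. By Artin's theorem $L_1$ is a finite Galois extension of this field. So $L$ is a finite dimensional separable $L^\Gamma$-algebra.

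(2) After dividing by a maximal invariant ideal, we may assume that $S$ is semisimple and that $\Gamma$ permutes its simple factors transitively. The reduced trace from $S$ to its center $L$ is surjective and equivariant. Compose it with the trace $L\to L^\Gamma$ and with any non-zero $k$-linear map $L^\Gamma\to k$.
\end{proof}

The next proof uses two classical ideas: the passage to matrices from the duality theory of Cohen and Montgomery \cite{CM}, and the control of ideals by a centralizer, as in Montgomery and Passman \cite{MP}. The argument with traces is modelled on the Reynolds ideal of a symmetric algebra.

\begin{prop}\label{prop:step}
Let $D$ be as above, with a simple $G$-decomposition, and assume that $C(D)$ is a field. Let $N$ be a normal subgroup whose centralizer $H$ has finite index in $G$. Assume one of the following:
\begin{enumerate}
\item[(a)] The sum $\sum_gD_g$ is direct, and $N$ is finite or torsion-free abelian.
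\item[(b)] $D$ is semiprime, $N$ is finite or abelian, and $C(D)D_g\subseteq D_{gN}$ for all $g$.
\end{enumerate}
Then the $G/N$-decomposition of $D$ is simple.
\end{prop}

\begin{proof}
\emph{Step 1: passing to matrices.} Let $M_G(D)$ be the ring of $G\times G$ matrices over $D$ with finitely many non-zero entries, and put
\begin{equation}\label{eq:matrix}
M_G(D)_g=\sum_{s,t\in G}D_{s^{-1}gt}\,e_{s,t}.
\end{equation}
This decomposition is simple if and only if that of $D$ is. In one direction, isolate a non-zero entry of a given matrix. In the other, apply the definition to $de_{1,1}$ and compare $(1,1)$-entries. The same holds for the $G/N$-decompositions. An element of the centroid of $M_G(D)$ commutes with multiplication by matrix units, so it acts entrywise by an element of $C(D)$. Hypotheses (a) and (b) also pass to $M_G(D)$.

We may therefore replace $D$ by $M_G(D)$. The permutation matrices $u_g=\sum_se_{gs,s}$ then form a representation of $G$ in $\mathcal{M}(D)$, and $D_g=Bu_g=u_gB$, where $B=D_1$. Write $\alpha_g$ for conjugation by $u_g$, and put $W=\sum_{n\in N}Bu_n$. The ring $B$ has zero left and right annihilator in $D$. Our hypothesis says that
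\begin{equation}\label{eq:B}
B=\sum_{g\in G}B\alpha_g(b)B\qquad(0\ne b\in B),
\end{equation}
and we have to prove the same statement with $W$ in place of $B$.

\emph{Step 2: semisimplicity.} By a \emph{module} we mean an $\alpha_H$-invariant $B$-subbimodule of $D$. Homomorphisms are $H$-equivariant bimodule maps. By \eqref{eq:B} the module $B$ is finitely generated, so it has a maximal submodule. That submodule has finitely many $G$-conjugates, all maximal, and their intersection is zero by \eqref{eq:B}. Hence $B=B_1\oplus\dots\oplus B_r$ with each $B_i$ a simple module.

We have $B_iB_j=0$ for $i\ne j$, and $B_i^2=B_i$. A simple submodule $U$ of $B$ satisfies $UB_i\ne0$ for some $i$, and so equals $B_i$. Thus $G$ permutes the $B_i$, transitively by \eqref{eq:B}. Since $H$ centralizes $N$, each $B_iu_n$ with $n\in N$ is a simple module. So $W$ is semisimple, and it has finite length if $N$ is finite.

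\emph{Step 3: a centralizer.} Let $E$ be the unital ring of multipliers $e$ which commute with $B$ and with all $u_h$, $h\in H$, and which satisfy $eB\subseteq W$. Sending $e$ to the map $b\mapsto eb$ identifies $E$ with $\Hom(B,W)$. Injectivity is clear. Given $f\in\Hom(B,W)$, define
\[
e\cdot\sum_gb_gu_g=\sum_gf(b_g)u_g,\qquad
\Bigl(\sum_gu_gb_g\Bigr)\cdot e=\sum_gu_gf(b_g).
\]
If $\sum b_gu_g=0$, then $b\sum f(b_g)u_g=f(b)\sum b_gu_g=0$ for all $b\in B$. So the first formula is well defined, and likewise the second. The identity $bf(b')=f(b)b'$ shows that they form a double centralizer. It belongs to $E$ and induces $f$.

The group $G$ acts on $E$ by conjugation, through the finite group $G/H$, and $E^G=\{c\in C(D)\mid cB\subseteq W\}$. This is a field. In case (b) it is all of $C(D)$. In case (a) it consists of the elements of $C(D)$ which preserve the $G/N$-grading, and the inverse of such an element also preserves the grading.

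Put $E_n=\{e\in E\mid eB\subseteq Bu_n\}$ for $n\in N$. Then $E_1=\prod_i\End(B_i)$, and each factor is a field, by Schur's lemma and because $B_i^2=B_i$. The ring $E_1$ is central in $E$, since $ecb=(cb)e=ceb$ for $c\in E_1$, $e\in E$ and $b\in B$. By Lemma \ref{lem:trace}, $k=E_1^G$ is a field over which $E_1$ is finite dimensional. If $N$ is finite, then $E$ is also finite dimensional over $k$, as $W$ has finite length.

In case (a), $E=\bigoplus_nE_n$ is an $N$-graded ring. Let $0\ne e\in E_n$, and choose $i$ with $eB_i\ne0$. Then $eB_i=B_ieB_i\subseteq B_iu_n$, so $eB_i=B_iu_n$. It follows that $e^jB_i=B_iu_n^j$ for all $j\geq1$. Moreover, $e$ maps $B_iu_n^{-1}$ isomorphically onto $B_i$. The inverse map, extended by zero on the other summands of $B$, is an element of $E_{n^{-1}}$. Thus
\begin{equation}\label{eq:hom}
e\text{ is not nilpotent, and }eE_{n^{-1}}\ne0 .
\end{equation}

In case (b), $E$ has no non-zero nilpotent $G$-invariant ideal $\mathfrak n$, since $\mathfrak nD=D\mathfrak n$ would be a non-zero nilpotent ideal of $D$.

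\emph{Step 4: every non-zero $G$-invariant ideal $\mathfrak k$ of $E$ equals $E$.} Suppose first that $N$ is abelian, and torsion-free in case (a). Then $N\subseteq H$, so $E$ commutes with $W$. Hence $ee'b=(e'b)e=e'eb$, and $E$ is commutative. It is also reduced. In case (a) this follows from \eqref{eq:hom} by ordering $N$ and taking leading terms. In case (b) it holds because the finite orbit of a nilpotent element generates a nilpotent invariant ideal. Take $0\ne e\in\mathfrak k$. The monic polynomial $\prod_{gH\in G/H}(X-\alpha_g(e))$ vanishes at $e$, and its other coefficients lie in $\mathfrak k\cap E^G$. They are not all zero, as $e$ is not nilpotent. Since $E^G$ is a field, $\mathfrak k=E$.

Suppose next that $N$ is finite and (b) holds. Then $E$ is semisimple. The identity element of $\mathfrak k$ is a non-zero idempotent of the field $E^G$, so $\mathfrak k=E$.

Suppose finally that $N$ is finite and (a) holds. Let $\tau:E\to k$ be the projection onto $E_1$ followed by the trace $E_1\to k$. It is $G$-invariant. By \eqref{eq:hom} and Lemma \ref{lem:trace}(1), the bilinear form $(e,e')\mapsto\tau(ee')$ is non-degenerate. If $\mathfrak k\ne E$, then Lemma \ref{lem:trace}(2) gives a non-zero invariant functional on $E$ which vanishes on $\mathfrak k$. It has the form $e\mapsto\tau(ze)$ for a unique non-zero $z\in E$. By uniqueness $z\in E^G$, so $z$ is invertible. But $\tau(z\mathfrak kE)=0$ forces $z\mathfrak k=0$, a contradiction.

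\emph{Step 5: conclusion.} Let $0\ne x\in W$ and $K=\sum_gW\alpha_g(x)W$. Then $K\ne0$, $EK\subseteq K$, and $Ku_n=K$ for $n\in N$. Hence $\mathfrak k=\{e\in E\mid eB\subseteq K\}$ is a $G$-invariant ideal of $E$. By Step 2 there is an injective homomorphism $f:B_iu_n\to K$ for some $i$ and some $n\in N$. Then $b\mapsto f(bu_n)u_n^{-1}$ is a non-zero homomorphism $B_i\to K$. Extending it by zero to $B$, we see that $\mathfrak k\ne0$. By Step 4, $1\in\mathfrak k$. So $B\subseteq K$, and therefore $K=W$.
\end{proof}

\begin{theorem}\label{thm:graded}
Let $G$ be FC-hypercentral, let $A$ be a graded simple $G$-graded ring, and let $K$ be a proper ideal of $A$ which is zero or semiprime. Then $A/K$ is simple if and only if $C(A/K)$ is a field.
\end{theorem}

\begin{proof}
Put $D=A/K$. The condition is necessary, so assume that $C=C(D)$ is a field. The ring $D$ satisfies $D^2=D$ and has zero annihilators. The images $D_g$ of the $A_g$ form a simple decomposition, which is direct if $K=0$.

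If $K\ne0$, we first arrange that $CD_g=D_g$. The subgroups $cD_g$, indexed by $(g,c)\in G\times C^\times$, form a simple decomposition. Proposition \ref{prop:step}(b), applied to the central subgroup $C^\times$, shows that the $G$-decomposition $(CD_g)_{g\in G}$ is simple. We use it in place of $(D_g)_{g\in G}$.

Consider the normal subgroups $L$ of $G$ for which the $G/L$-decomposition is simple. If $L$ is the union of a chain of such subgroups $L_i$, then every element of $D_{hL}$ lies in some $D_{hL_i}$, so $L$ has the same property. By Zorn's lemma there is a maximal one, and after replacing $G$ by $G/L$ we may assume that it is trivial.

Suppose that $G\ne1$. A non-trivial finite conjugacy class generates a finitely generated normal subgroup $N$ whose centralizer has finite index. The center $Z$ of $N$ has finite index in $N$, so it is finitely generated. If $N$ is infinite, replace it by $\{z^j\mid z\in Z\}$, with $j\geq1$ chosen to make this group torsion-free. Now Proposition \ref{prop:step} contradicts maximality. So $G=1$, which means that $D$ is simple.
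\end{proof}

The next result holds for every torsion-free group. For a related use of FC-groups in the study of supports of central elements, see \cite[Lemma 3.1]{Oi}.

\begin{prop}\label{prop:tf}
If $G$ is torsion-free and $A$ is a simple $G$-graded ring, then every element of $C(A)$ preserves degrees.
\end{prop}

\begin{proof}
For $d\in C(A)$ and $g\in G$, let $d_g$ send $a\in A_h$ to the component of $d(a)$ in $A_{gh}$. This defines a right module endomorphism of $A$, which therefore commutes with $C(A)$. Comparing degrees gives
\begin{equation}\label{eq:comm}
d_gd'_h=d'_hd_{h^{-1}gh}\qquad(d,d'\in C(A),\ g,h\in G).
\end{equation}
Let $c\in C(A)\setminus\{0,-1\}$ and $Y=\{c^{\pm1},(1+c)^{\pm1}\}$. Choose a non-zero homogeneous $a\in A$ for which the finite sets $S_d=\{g\mid d_g(a)\ne0\}$, $d\in Y$, have least total size. The non-zero graded right ideal $U=aA$ is invariant under $C(A)$, and so under every $d_g$. By the choice of $a$, for $d\in Y$ the map $d_g$ is injective on $U$ if $g\in S_d$, and is zero on $U$ otherwise.

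By \eqref{eq:comm}, the group $G_0$ generated by $\bigcup_{d\in Y}S_d$ normalizes this finite set. So its center has finite index, and by Schur's theorem its commutator subgroup is finite. Hence $G_0$ is torsion-free abelian and can be ordered. Comparing highest and lowest terms in $dd^{-1}=1$ on $U$ shows that each $S_d$ has exactly one element. If $S_c=\{g\}$ with $g\ne1$, then $S_{1+c}=\{1,g\}$, which is impossible. So $c$ preserves degrees on $U$, and hence on $AU=A$.
\end{proof}

\section{Condition (L)}\label{sec:L}

We return to product systems and compute the centroid of a super maximal ring from the ring $V$ alone (Proposition \ref{prop:cycles}). The method is that of Utumi's rings of quotients \cite{Ut}.

\begin{definition}
An \emph{invariant cycle} is a $V$-bimodule homomorphism $\eta:I\to V$, where $I$ is a graded ideal of $V$ with zero left annihilator in $V$. It is \emph{trivial} if $\eta(I\cap Q_m)\subseteq Q_m$ for all $m\in M$.

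The product system satisfies \emph{condition (L)} if every invariant cycle is trivial. It satisfies \emph{condition (L$'$)} if the image of every non-zero invariant cycle contains a non-zero homogeneous element.
\end{definition}

Condition (L) clearly implies (L$'$). Neither condition involves $P_m$, $\psi_m$ or the choice of $A$.

\begin{prop}\label{prop:cycles}
Let $A$ be super maximal. Every element of $C(A)$ restricts to an invariant cycle, and every invariant cycle extends uniquely to an element of $C(A)$. Moreover:
\begin{enumerate}
\item Condition (L) holds if and only if every element of $C(A)$ preserves degrees.
\item Condition (L$'$) holds if and only if $C(A)$ is a field.
\end{enumerate}
\end{prop}

\begin{proof}
For $c\in C(A)$, let $I_c$ be the span of the homogeneous $y\in V$ with $c(y)\in V$. This is a graded ideal of $V$. Given $0\ne z\in V$, use (D) twice to find homogeneous $y,y'\in V$ with $zyy'\ne0$ and $c(y)y'\in V$. Then $yy'\in I_c$, so $zI_c\ne0$. Thus $c|_{I_c}$ is an invariant cycle.

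Let $\eta:I\to V$ be an invariant cycle. By Proposition \ref{prop:supermax}, $A=AIA$. So the only possible extension is
\begin{equation}\label{eq:ext}
c\Bigl(\sum_ia_ix_ib_i\Bigr)=\sum_ia_i\eta(x_i)b_i\qquad(a_i,b_i\in A,\ x_i\in I).
\end{equation}
Suppose that $x=\sum_ia_ix_ib_i$ belongs to $I$, and that $z=\sum_ia_i\eta(x_i)b_i-\eta(x)$ is non-zero. By (D) there is a $y\in V$ with $0\ne zy\in V$ and $b_iy\in V$ for all $i$. For $x'\in I$ we have
\[
\sum_ia_i\eta(x_i)b_iyx'=\sum_ia_i\eta(x_ib_iyx')=xy\,\eta(x')=\eta(x)yx' .
\]
So $zyI=0$, a contradiction. The case $x=0$ shows that $c$ is well defined, and the general case shows that it extends $\eta$. It is clearly an $A$-bimodule map.

By \eqref{eq:ext}, $c$ preserves degrees if and only if $\eta$ is trivial. This proves (1).

Assume (L$'$), and let $0\ne c\in C(A)$. The ideal $c(A)$ contains a non-zero homogeneous element, so $c(A)=A$. Then $(\ker c)A=(\ker c)c(A)=0$, so $c$ is bijective. Hence $C(A)$ is a field. Conversely, assume that $C(A)$ is a field, and let $c$ extend a non-zero cycle $\eta:I\to V$. Choose homogeneous $x\in I$ and $x'\in I_{c^{-1}}$ with $xx'\ne0$. Then $xc^{-1}(x')\in I$ and $\eta(xc^{-1}(x'))=xx'$. This proves (2).
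\end{proof}

\section{Simplicity of $A$}\label{sec:simple}

We can now prove the main theorem. In it, $A$ is any relative Cuntz-Pimsner ring of any product system over $M$.

\begin{theorem}\label{thm:simple}
Let $M$ be a submonoid of an FC-hypercentral group $G$. Then these three conditions are equivalent:
\begin{enumerate}
\item $A$ is simple.
\item $A$ is super maximal and $C(A)$ is a field.
\item $A$ is super maximal and the system satisfies condition (L$'$).
\end{enumerate}
They are implied by the next condition, and are equivalent to it if $G$ is torsion-free:
\begin{enumerate}
\item[(4)] $A$ is super maximal and the system satisfies condition (L).
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$: By Proposition \ref{prop:supermax}, $A$ is super maximal exactly when it is graded simple. Apply Theorem \ref{thm:graded} with $K=0$.

$(2)\Leftrightarrow(3)$ is Proposition \ref{prop:cycles}(2), and $(4)\Rightarrow(3)$ is clear.

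$(1)\Rightarrow(4)$, for torsion-free $G$: We know that $A$ is super maximal. Apply Propositions \ref{prop:tf} and \ref{prop:cycles}(1).
\end{proof}

Proposition \ref{prop:supermax} and Theorem \ref{thm:graded} also identify the simple quotients when (L$'$) fails.

\begin{theorem}\label{thm:quot}
Let $G$ be FC-hypercentral and let $A$ be super maximal. A non-zero quotient of $A$ is simple if and only if it is semiprime and its centroid is a field.
\end{theorem}

Semiprimeness cannot be omitted. The ring of upper triangular $2\times2$ matrices over $\mathbb{F}_3$ is a quotient of $\mathbb{F}_3[S_3]$, and its center is a field.

\begin{remark}
Let $A=\OCK$ be as in Example \ref{ex}(a), with $A^2\ne0$. By Proposition \ref{prop:supermax} and \cite[Remark 5.2]{COP}, super maximality of $A$ and super maximality of $J$ both amount to graded simplicity. Assume that they hold. Since $\Z$ is abelian, the homogeneous components of an element of $C(A)$ lie in $C(A)$, and the non-zero ones are bijective. So our condition (L) fails exactly when $A$ has an injective bimodule endomorphism of positive degree. This is condition (2) of \cite[Proposition 2.6]{COP}, which is shown there to be equivalent to the failure of condition (L) for $J$. Thus Theorem \ref{thm:simple} specializes to the criterion of \cite[Theorem 5.3]{COP}.
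\end{remark}

\section{Ore monoids and Artin monoids}\label{sec:range}

We now examine to what extent the hypotheses on $G$ are needed. The use of group rings as counterexamples follows \cite{NO}, where the free group is treated.

\begin{theorem}\label{thm:ore}
Suppose that $G=MM^{-1}$. Then these three conditions are equivalent:
\begin{enumerate}
\item $G$ is FC-hypercentral.
\item The conclusion of Theorem \ref{thm:quot} holds for every super maximal ring over $M$.
\item For every quotient map $\pi:G\to\overline G$, every super maximal ring over $\pi(M)\subseteq\overline G$ whose system satisfies condition (L) is simple.
\end{enumerate}
Moreover, $G$ is torsion-free if and only if condition (L) holds for every simple super maximal ring over $M$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$ follow from Theorems \ref{thm:quot} and \ref{thm:simple}.

If (1) fails, then $G$ has a non-trivial quotient $\overline G$ in which every non-trivial conjugacy class is infinite. The rational group ring $\mathbb{Q}[\overline G]$ is semiprime and has center $\mathbb{Q}$, but its augmentation ideal shows that it is not simple. By Example \ref{ex}(c) and Proposition \ref{prop:supermax}, $\mathbb{Q}[G]$ is super maximal over $M$ and $\mathbb{Q}[\overline G]$ is super maximal over $\pi(M)$. The first fact contradicts (2). The second, together with Proposition \ref{prop:cycles}, contradicts (3).

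For the last statement, one direction follows from Propositions \ref{prop:tf} and \ref{prop:cycles}. If $g\in G$ has finite order $n>1$, grade the field $L=\mathbb{Q}[t]/(t^n-2)$ by $\deg t=g$. The ring $M_G(L)$, graded by \eqref{eq:matrix}, is simple and falls under Example \ref{ex}(c). It is super maximal by Proposition \ref{prop:supermax}. Multiplication by $t$ does not preserve degrees, so (L) fails.
\end{proof}

Without the Ore property the group can be much larger. The hypothesis below is one of the axioms for the controlled maps of Laca and Raeburn \cite{LR}.

\begin{theorem}\label{thm:control}
Suppose that there is a homomorphism $\theta$ from $G$ to an FC-hypercentral group $\Gamma$ such that $mM\cap nM=\emptyset$ whenever $m,n\in M$ are distinct and $\theta(m)=\theta(n)$. Then the conclusions of Theorems \ref{thm:simple} and \ref{thm:quot} hold for every super maximal $A$. The conclusion of Theorem \ref{thm:simple} also holds whenever $R$ is not a sum of nilpotent ideals.
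\end{theorem}

\begin{proof}
By Proposition \ref{prop:supermax} it is enough to treat a super maximal $A$. We show that $A$ is graded simple for the $\Gamma$-grading induced by $\theta$. Theorem \ref{thm:graded} then applies to $\Gamma$, and the rest of the proofs is unchanged.

Let $a\ne0$ be $\Gamma$-homogeneous. By (D), the ideal generated by $a$ contains a sum $y_1+\dots+y_k$ with $0\ne y_i\in Q_{m_i}$, where the $m_i$ are distinct and have the same image in $\Gamma$. If $k>1$, then $m_1\ne1$, and there is a $p\in P_{m_1}$ with $py_1\ne0$. For $i>1$ we have $\dom(py_i)=\emptyset$, so $py_i=0$ by (N). In either case the ideal contains a non-zero $G$-homogeneous element, and so it equals $A$.
\end{proof}

An \emph{Artin monoid} has finitely many generators and, for some pairs $s\ne t$ of them, a relation $sts\cdots=tst\cdots$ with $m_{st}\ge2$ letters on each side. It is \emph{right-angled} if all these numbers equal $2$. Every Artin monoid embeds in the group with the same presentation \cite{Pa}.

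\begin{cor}\label{cor:artin}
Let $M$ be an Artin monoid and $G$ its Artin group. Then these two conditions are equivalent:
\begin{enumerate}
\item $M$ is right-angled.
\item Every super maximal ring over $M$ whose system satisfies condition (L) is simple.
\end{enumerate}
\end{cor}

\begin{proof}
$(1)\Rightarrow(2)$: As in \cite{CL}, let $\theta$ be the abelianization, so that $\theta(m)_s$ counts the occurrences of the generator $s$ in $m$. Consider the operation on words which keeps only the first $\theta(m)_s$ occurrences of each $s$. It respects the commutation relations, and it sends every element of $mM$ to $m$. So Theorem \ref{thm:control} applies.

$(2)\Rightarrow(1)$: Suppose that $m_{st}\ge3$ for some relation, and let $M'$ and $G'$ be the submonoid and the subgroup generated by $s$ and $t$. The element $z=(st)^{m_{st}}=(ts)^{m_{st}}$ is central in $G'$, and $zs^{-1},zt^{-1}\in M'$. Hence $G'=M'M'^{-1}$. By \cite{CP}, $s^2$ and $t^2$ generate a free group $\Phi$ of rank two. The $G'$-graded ring $A=M_{G'}(\mathbb{Q}[\Phi])$ is graded simple, has centroid $\mathbb{Q}$, and is not simple. By Example \ref{ex}(c) it is a relative Cuntz-Pimsner ring over $M'$.

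The defining relations of $M$ preserve the set of generators occurring in a word, so $mn\in M'$ implies $m,n\in M'$. Putting $P_m=Q_m=0$ for $m\notin M'$ therefore makes $A$ a relative Cuntz-Pimsner ring over $M$. By Propositions \ref{prop:supermax} and \ref{prop:cycles} it is super maximal and satisfies (L), so (2) fails.
\end{proof}

\section{Projective bimodules}\label{sec:proj}

We finish by making Theorem \ref{thm:simple} explicit in a basic case. Let $M$ generate a torsion-free abelian group $G$, for instance $M=\No^k$. Let $R$ be unital. Let each $Q_m$ be a unital bimodule which is faithful on the left and finitely generated projective on the right, and assume that multiplication gives isomorphisms $Q_m\otimes_RQ_n\cong Q_{mn}$. Put $P_m=\Hom_R(Q_m,R)$, with the evaluation pairing.

By faithfulness, $yQ_l\ne0$ for every $l$ and every non-zero homogeneous $y\in V$. So $V_F$ is the sum of the $Q_m$ with $m\in M\cap\bigcap_{f\in F}fM$, and $R\cap\J=0$ in the Fock ring. The quotient $\mathcal O$ of the Fock ring by $\J$ is therefore a strongly covariant relative Cuntz-Pimsner ring. In it $\sum_iq_ip_i=1$ for every dual basis $(q_i,p_i)$ of every $Q_m$. Call an ideal $I$ of $R$ \emph{$\psi$-invariant} if $\psi_m(P_mI\otimes Q_m)\subseteq I$ for all $m$.

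\begin{cor}
The ring $\mathcal O$ is simple if and only if both of the following hold:
\begin{enumerate}
\item Every non-zero $\psi$-invariant ideal of $R$ contains the image of some $\psi_m$.
\item There are no $m\ne n$ in $M$ and no non-zero $R$-bimodule map $\eta:Q_m\to Q_n$ such that $\eta\otimes1=1\otimes\eta$ as maps $Q_{ml}\to Q_{nl}$ for every $l\in M$.
\end{enumerate}
\end{cor}

\begin{proof}
We first show that (1) is equivalent to super maximality. Assume (1), and let $0\ne x\in R$. The $\psi$-invariant ideal $R\cap\mathcal Ox\mathcal O$ contains some $P_mQ_m$. So $1=\sum_{i,j}q_ip_iq_jp_j\in\mathcal Ox\mathcal O$, and the system is minimal.

Conversely, let $\mathcal O$ be super maximal and let $I\ne0$ be $\psi$-invariant. Dual bases show that $IQ_n\subseteq Q_nI$ for all $n$. Write $1$ as a sum of words of degree $1$, each with a letter in $I$. For $m$ in the intersection of their domains we obtain $Q_m\subseteq Q_mI$. Hence $P_mQ_m\subseteq I$.

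Now let $\mathcal O$ be super maximal. A map $\eta$ as in (2) gives the non-trivial invariant cycle $\eta\otimes1$ on the ideal $\bigoplus_lQ_{ml}$, so (L) fails. Conversely, suppose that (L) fails. By Proposition \ref{prop:cycles}, and since $G$ is abelian, there is a non-zero central $c\in\mathcal O_g$ with $g\ne1$. By Lemma \ref{lem:act} and strong covariance there is an $m$ with $0\ne cQ_m\subseteq Q_{gm}$. Multiplication by $c$ is then a map as in (2). So (2) is equivalent to (L), and Theorem \ref{thm:simple} completes the proof.
\end{proof}

\end{document}
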